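\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Celestial higher-point functions and uniqueness of the rectified dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rectified celestial dictionary applies the shadow transformation only to incoming particles, and is known to give power-law two-point functions.
We prove that, after smearing in the conformal dimensions, it removes the delta functions from all correlation functions, for any helicity and every unitary Poincar\'e-invariant S-matrix.
With at most three unshadowed operators and any number of shadowed ones, the correlators are smooth at separated points, and real-analytic for Gaussian wave packets.
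For a scalar, this dictionary and its time reverse are the only ones whose two- and four-point functions are always free of delta functions.
We also show that the smearing cannot be dropped and that the number three cannot be increased.
\end{abstract}

\tableofcontents

\section{Introduction}
Celestial holography seeks a two-dimensional description of scattering in asymptotically flat spacetime.
It starts from a basis of boost eigenstates, in which S-matrix elements transform as correlators of a celestial conformal field theory (CCFT) \cite{PSS,PS}.

For massless particles in the usual Mellin basis, these correlators are singular distributions.
The two-point function is proportional to $\delta^{(2)}(z_{12})$, and the four-point function is supported where the four points lie on a circle \cite{PSS2,MP}.
Furugori, Ogawa, Sugishita and Waki \cite{FOSW} cured the first problem for scalars.
Their rectified dictionary keeps the Mellin basis for outgoing particles and uses its shadow for incoming ones, with the result
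\begin{align}
\br{\cO^-_{1+i\lambda_1}(z_1)\cO^+_{1+i\lambda_2}(z_2)}\propto\frac{\delta(\lambda_1-\lambda_2)}{|z_{12}|^{2(1+i\lambda_1)}}.
\label{intro2pt}
\end{align}
They argued from the operator product expansion that the four-point function should also lose its distributional behavior, but did not compute it.
Recent work points the other way.
Li \cite{Li} showed that a nonzero connected Mellin amplitude with four or more legs is never real-analytic at all separated points.
He also found that a shadow transformation generically changes the exponent of the singularity without removing it.

In this paper, we extend the result of \cite{FOSW} from two points to all multiplicities, without perturbation theory.
Already \eqref{intro2pt} is a distribution in the conformal dimensions, so we smear the operators in $\Delta$ and keep their positions sharp.
This smearing does not cure the Mellin basis, because it leaves the support in $z_i$ on the same locus.
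In the rectified dictionary we obtain the following results.
\begin{itemize}
\item Every $m\to n$ correlator, including its disconnected parts, is an ordinary function of the positions. Only unitarity and Poincar\'e invariance are assumed, and the helicities are arbitrary.
\item For $n\le3$ and any $m$, the correlator is smooth at separated points, and it is real-analytic for Gaussian wave packets. The time-reversed dictionary does the same for all $2\to n$ and $3\to n$ processes. For $n=4$, these assumptions do not even imply continuity.
\item For a scalar, no other combination of Mellin and shadow operators removes the delta functions from both the two- and the four-point functions.
\item At fixed dimensions, the four-point function has a non-integrable singularity, whose coefficient we compute. The expectation of \cite{FOSW} therefore holds after smearing, and fails without it.
\end{itemize}

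Let us comment on related work.
A shadow on the outgoing side was used in \cite{CMNS} to obtain power-law inner products, including for spinning particles.
Shadow correlators have been computed for particular amplitudes, with one shadow in \cite{Fan} and with all legs shadowed in \cite{Chang,MST}.
Another approach modifies the external mass shell \cite{LM}.
Test functions for the conformal dimensions were studied in \cite{PB}, and boundedness of the S-matrix was used to study celestial crossing in \cite{Mol}.
We use the observation of \cite{BGS} that the shadow is a Fourier transformation in spinor space; see also \cite{JPS}.
To our knowledge, no regularity theorem for shadow correlators of a general S-matrix, and no uniqueness theorem for the dictionary, has been given before.

Sec.~\ref{Sec2} defines the smeared operators and proves the regularity theorem.
Sec.~\ref{Sec3} proves uniqueness and examines the four-point function at fixed dimensions.
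We summarize in Sec.~\ref{Sec4}.

\paragraph{Notation}
A null momentum is written as $p^\mu=\xi^\dagger\sigma^\mu\xi$ with $\xi\in\CC^2$, so that its energy is $|\xi|^2$.
We set $\br{\kappa\xi}=\kappa^1\xi^2-\kappa^2\xi^1$ and $\kappa(z)=(1,z)$.
For $\xi=t\kappa(z)$,
\begin{align}
p^\mu=\omega q^\mu(z),\quad \omega=|t|^2,\quad q^\mu(z)=(1+z\bar z,\,z+\bar z,\,i(\bar z-z),\,1-z\bar z),
\end{align}
and $d^4\xi=|t|^2d^2t\,d^2z$.
All measures are Lebesgue measures.
A nonzero spinor represents a point of the celestial sphere, and two points are distinct when their bracket is nonzero.

\section{Rectified dictionary and higher-point functions}\label{Sec2}

\subsection{Massless particles of any helicity}
A particle of helicity $\ell$ has a wave function $\psi\in L^2(\CC^2)$ with $\psi(e^{i\theta}\xi)=e^{-2i\ell\theta}\psi(\xi)$.
An element $\Lambda\in SL(2,\CC)$ acts by $\psi\mapsto\psi\circ\Lambda^{-1}$.
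We normalize the oscillators by $\br{0|a(\xi)|\psi}=\psi(\xi)$.

Given two functions $h,g$ on $\CC$, which we call profiles, we define
\begin{align}
\cO^-_h(\kappa)=\int d^2t\,h(t)\,a_{\rm out}(t\kappa),\qquad
\cO^+_g(\eta)=\int d^4\xi\,g(\br{\eta\xi})\,a^\dagger_{\rm in}(\xi).
\label{dict}
\end{align}
Under a phase rotation, $h$ has charge $2\ell$ and $g$ has charge $-2\ell$.
We call the first type of operator a Mellin leg and the second a shadow leg.
The homogeneous profiles
\begin{align}
h_\Delta(t)=|t|^{2\Delta-2}\,(t/|t|)^{2\ell},\qquad g_\Delta(u)=|u|^{-2\Delta}\,(u/|u|)^{-2\ell}
\label{hom}
\end{align}
give primaries of dimension $\Delta$ and spin $\ell$.
For $\ell=0$ and $\kappa=\eta=\kappa(z)$ they are
\begin{align}
\cO^-_\Delta=\pi\!\int\! d\omega\,\omega^{\Delta-1}a_{\rm out}(\omega q(z)),\qquad
\cO^+_\Delta=\pi\!\int\!\frac{d^2w}{|z-w|^{2\Delta}}\int\! d\omega\,\omega^{1-\Delta}a^\dagger_{\rm in}(\omega q(w)).
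\end{align}
These are the operators of \cite{FOSW}, up to normalization.

The two-point function is
\begin{align}
\br{\cO^-_h(\kappa)\cO^+_g(\eta)}=\int d^2t\,h(t)\,g(t\br{\eta\kappa}).
\label{2pt}
\end{align}
For \eqref{hom} with $\Delta_i=1+i\lambda_i$, it equals $2\pi^2\delta(\lambda_1-\lambda_2)\,z_{12}^{-\Delta_1-\ell}\bar z_{12}^{-\Delta_1+\ell}$.

\subsection{Wave packets and the regularity theorem}
Smearing in $\Delta$ along the principal series with a test function $f$ replaces \eqref{hom} by
\begin{align}
h=\int\frac{d\Delta}{2\pi i}f(\Delta)\,h_\Delta,\qquad g=\int\frac{d\Delta}{2\pi i}f(\Delta)\,g_\Delta.
\end{align}
Any normalization factor is absorbed into $f$.\footnote{For $\ell=0$, the distribution $g_\Delta$ has a pole at $\Delta=1$, and the contour passes to its left.}
We call the profiles \emph{admissible} if they are Schwartz functions and $h(0)=0$.
The corresponding $f$ are Mellin transforms of Schwartz functions, as in \cite{PB}.
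We call an admissible profile \emph{Gaussian} if it is a polynomial in $t,\bar t$ times $e^{-\sigma|t|^2}$ with $\sigma>0$.
For example, $f=\Gamma(2-\Delta)$ gives $h=|t|^2e^{-|t|^2}$, and $f=\Gamma(\Delta)$ gives $g=e^{-|u|^2}$.

Fix the species of $m$ incoming and $n$ outgoing massless particles.
The corresponding block of the S-matrix, with its combinatorial factors and extended by zero, is an operator
\begin{align}
S:L^2(\CC^{2m})\to L^2(\CC^{2n}).
\end{align}
We assume only that $S$ is bounded and commutes with the Poincar\'e group.
This holds for every unitary Poincar\'e-invariant S-matrix on Fock space.

The energy $H=\sum_j|\xi_j|^2$ is the squared distance from the origin, and $S$ commutes with the projection onto each ball $H\le E$.
Hence $S$ extends to a continuous map on locally square-integrable wave functions.
By density, the extension commutes with Lorentz transformations.
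For every bounded positive weight $\rho$ it satisfies
\begin{align}
\|\rho(H)S\psi\|\le\|S\|\,\|\rho(H)\psi\|.
\label{weight}
\end{align}
The incoming operators create the bounded wave function $\psi_\eta=\prod_{j=1}^m g_j(\br{\eta_j\xi_j})$.
The correlator $\br{\prod_k\cO^-_{h_k}(\kappa_k)\prod_j\cO^+_{g_j}(\eta_j)}$ is therefore
\begin{align}
F_h(\eta;\kappa)=\int\prod_{k=1}^n d^2t_k\,h_k(t_k)\;(S\psi_\eta)(t_1\kappa_1,\dots,t_n\kappa_n).
\label{F}
\end{align}

\begin{theorem}\label{thm1}
Let the profiles be admissible.
\begin{enumerate}
\item[(a)] For all $m,n\ge1$, the integral \eqref{F} converges for almost every $\kappa$. It defines a smooth function of $\eta$ with values in $L^2_{\rm loc}$ of the outgoing points, coincident points included.
\item[(b)] If $n\le3$, then $F_h$ agrees almost everywhere with a smooth function of all its arguments on the set where the outgoing points are distinct. For Gaussian profiles this function is real-analytic.
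\item[(c)] There is a unitary Poincar\'e-invariant S-matrix whose $2\to4$ correlator with Gaussian profiles is discontinuous at separated points.
\end{enumerate}
\end{theorem}

Applying the theorem to $S^\dagger$ gives the same statements for the time-reversed dictionary, in which the outgoing legs are shadowed.
In that dictionary, all $2\to n$ and $3\to n$ correlators with Gaussian profiles are real-analytic at separated points.

The two types of legs play different roles in the proof.
Shadow legs have smooth wave functions that are not normalizable.
Mellin legs supply an energy cutoff, which energy conservation transfers to the shadow legs.

\subsection{Absence of delta functions}
We first prove (a).
Let $K$ be a compact set of outgoing spinors with $r_0\le|\kappa_k|\le r_1$ and $r_0>0$.
Let $\rho$ be decreasing.
Writing $|t|^2=\sum_k|t_k|^2$, we have $\rho(H)\ge\rho(r_1^2|t|^2)$ in \eqref{F}.
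The Cauchy--Schwarz inequality then gives
\begin{align}
|F_h|^2&\le N_\rho(h)^2\int\prod_k|t_k|^2d^2t_k\,\big|(\rho(H)S\psi_\eta)(t\kappa)\big|^2,\label{CS}\\
N_\rho(h)^2&:=\int\prod_k\frac{d^2t_k\,|h_k(t_k)|^2}{|t_k|^2}\;\frac1{\rho(r_1^2|t|^2)^2}.
\end{align}
We integrate \eqref{CS} over $K$ and change variables to $\xi_k=t_k\kappa_k$.
Each $t_k$ integral becomes $\int d^2t_k/|t_k|^2$ over the annulus $r_0\le|\xi_k|/|t_k|\le r_1$, which equals $2\pi\log(r_1/r_0)$.
Using \eqref{weight}, we obtain
\begin{align}
\|F_h(\eta;\cdot)\|_{L^2(K)}\le C_K\,\|S\|\,N_\rho(h)\,\|\rho(H)\psi_\eta\|.
\label{main}
\end{align}
The same estimate holds for $\kappa_k=\kappa(z_k)$ with the measure $\prod_kd^2z_k$, because $d^4\xi=|t|^2d^2t\,d^2z$.\footnote{By \eqref{CS}, for almost every $z$ the correlator is continuous in the scales $c_k$ of $\kappa_k=c_k\kappa(z_k)$. Statements that hold for almost every $\kappa$ therefore hold for almost every $z$.}

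Now take $\rho(H)=(1+H)^{-N}$.
The norm $N_\rho(h)$ is finite for every $N$, since each $h_k$ decays rapidly and is $O(|t_k|)$ at the origin.
Also $|\partial_\eta^\alpha\psi_\eta|\le C_\alpha H^{|\alpha|/2}$.
For any given order of differentiability, $\eta\mapsto\rho(H)\psi_\eta$ is therefore differentiable to that order in $L^2$ once $N$ is large enough.
Since $F_h$ is linear in $\psi_\eta$, \eqref{main} proves (a).
The resulting bounds depend on the dynamics only through $\|S\|$.

No information is lost by smearing.
Suppose that $F_h=0$ for all Gaussian profiles.
For almost every $\kappa$, the function $t\mapsto\prod_k|t_k|^2e^{-|t|^2}(S\psi_\eta)(t\kappa)$ decays exponentially in $L^1$ and has vanishing moments.
Hence $S\psi_\eta=0$.
As the $g_j$ vary, the Taylor coefficients of $\psi_\eta$ at $\eta=0$ span the polynomials in $\xi,\bar\xi$ of the given helicities.
These are dense in each ball, so $S=0$.

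\subsection{Smoothness and analyticity}
To prove (b), we use Lorentz invariance to trade a motion of the outgoing points for a motion of the incoming ones.
Let $\gamma=(\Lambda,c)\in\mathcal G=SL(2,\CC)\times(\CC^*)^n$ act by $(\gamma\kappa)_k=c_k\Lambda\kappa_k$.
Since $\psi_\eta\circ\Lambda=\psi_{\Lambda^{-1}\eta}$, we have, for almost every $\kappa$,
\begin{align}
F_h(\eta;\gamma\kappa)=F_{h^c}(\Lambda^{-1}\eta;\kappa)=:\Phi(\eta,\gamma;\kappa),\qquad
h^c_k(t):=|c_k|^{-2}h_k(t/c_k).
\label{cov}
\end{align}
The map $c\mapsto h^c$ is smooth into the admissible profiles.
By \eqref{main}, $\Phi$ is a smooth function of $(\eta,\gamma)$ with values in $L^2(K)$.

For Gaussian profiles this function is real-analytic.
To see this, take $\rho(H)=e^{-\epsilon H}$ and treat $\bar c_k$ and $\bar\eta_j$ as independent complex variables.
Near a given real point, $h_k^c$ is bounded by a polynomial times $e^{-\sigma'|t|^2}$ for some $\sigma'>0$.
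If $\epsilon r_1^2<\sigma'$, then $h^c$ is holomorphic with respect to the norm $N_\rho$.
Next, replace $\bar\eta_j$ by $\bar\eta_j+\delta_j$.
The real part of the exponent in $g_j$ is at most $\sigma_j|\eta_j||\delta_j||\xi_j|^2$, which is at most $\epsilon|\xi_j|^2/2$ for small $\delta_j$.
Thus $\rho(H)\psi_\eta$ is holomorphic in $L^2$, and the claim follows from \eqref{main}.

It remains to pass from $L^2$-valued functions to ordinary ones.
Fix $\eta_*$ and a configuration $\kappa_*$ of distinct points.
Let $K$ be a compact neighborhood of $\kappa_*$, and let $B$ be a small ball around $(\eta_*,1)$.
All $(\eta,\gamma)$-derivatives of $\Phi$ lie in $L^2(B\times K)$.
By Fubini's theorem and the Sobolev embedding, $\Phi(\,\cdot\,;\kappa)$ is smooth on $B$ for almost every $\kappa$.
In the Gaussian case, the Taylor coefficients obey $\sum_\alpha\|\Phi_\alpha\|_{L^2(K)}R^{|\alpha|}<\infty$ for some $R>0$.
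Then $\sum_\alpha|\Phi_\alpha(\kappa)|R^{|\alpha|}<\infty$ for almost every $\kappa$, so $\Phi(\,\cdot\,;\kappa)$ is analytic on $B$ if $B$ is small enough.

By Fubini's theorem again, we can choose such a point $\kappa^0$, arbitrarily close to $\kappa_*$, for which
\begin{align}
F_h(\eta;\gamma\kappa^0)=\Phi(\eta,\gamma;\kappa^0)\quad\text{for almost every }(\eta,\gamma)\in B.
\label{slice}
\end{align}
M\"obius transformations act transitively on ordered triples of distinct points.
For $n\le3$, the group $\mathcal G$ therefore acts transitively on $n$-tuples of spinors with distinct directions.
Thus $(\eta,\gamma)\mapsto(\eta,\gamma\kappa^0)$ is an analytic submersion, and the image of $B$ contains $(\eta_*,\kappa_*)$.
In suitable local coordinates this map is a projection $(x,y)\mapsto x$, and \eqref{slice} reads $F_h(x)=\Phi(x,y)$ almost everywhere.
Fixing a value of $y$ for which this holds for almost every $x$ proves (b).

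For (c), consider a real scalar.
Let $\Pi$ project onto the two-particle wave functions $\psi(P)$ that depend only on the total momentum, and put $s=-P^2$.
Let $\Theta(z_1,\dots,z_4)$ be the indicator function of a nonempty, permutation-invariant, non-dense open set of cross ratios.
Define a map to four-particle states by
\begin{align}
V\psi=b\,s^{-1}\,\Theta(z_1,\dots,z_4)\,(\Pi\psi)(P).
\end{align}
The two-body phase-space volume is constant.
The four-body volume weighted by $\Theta$ is proportional to $s^2$, by Lorentz invariance and scaling.
For a suitable $b>0$, $V$ is therefore a Poincar\'e-invariant partial isometry, and
\begin{align}
1-V^\dagger V-VV^\dagger+V+V^\dagger
\end{align}
is unitary.
Its $2\to4$ block is $V$.
For $g_j=e^{-|u|^2}$ and $h_k=|t|^2e^{-|t|^2}$, the correlator at separated points is $\Theta$ times a positive continuous function.
This proves (c).
The example is not meant to come from a local theory.
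It shows that continuity with four Mellin legs requires more than unitarity and symmetry.

\subsection{Comments on higher dimensions}
Parts (a) and (b), without the analyticity statement, extend to massless particles of any finite spin in $d+2\ge4$ dimensions, with compactly supported profiles.

Let $G$ be the connected spin group of the Lorentz metric, and let $\mathcal N$ be the group of null rotations fixing a null vector.
We replace $\CC^2\setminus\{0\}$ by $X=G/\mathcal N$.
We replace $\CC^*$ by $L=\mathrm{Spin}(d)\times\mathbb R_+$, which acts on $X$ from the right.
The space $X$ fibers over the null cone with compact fibers, and each finite-spin massless representation embeds in $L^2(X)$.
By the Bruhat decomposition, two points of $X$ with non-parallel momenta $q,p$ have a smooth $G$-invariant $\br{\eta\xi}\in L$.
Its $\mathbb R_+$ component is $-q\cdot p$.
We define the operators by \eqref{dict} with $h,g\in C_c^\infty(L)$.

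The function $g(\br{\eta\xi})$ vanishes for small $-q\cdot p$.
Hence $\psi_\eta$ is smooth, and its restriction to $H\le E$ has compact support.
For $\kappa\in K$, the integral \eqref{F} samples only a compact set, on which $H\le E$ for some $E$.
Minkowski's integral inequality now gives \eqref{main}, with $\rho$ the indicator function of $[0,E]$ and $N_\rho(h)$ replaced by $\prod_k\sup|h_k|$.
Finally, $G\times L^n$ is transitive on configurations with $n\le3$ distinct directions, since $G$ is transitive on triples in $S^d$ for $d\ge2$.
The argument from \eqref{cov} to \eqref{slice} then applies unchanged.

\section{Four-point function and uniqueness}\label{Sec3}
In this section we return to four dimensions and consider a real scalar.

\subsection{Mixed dictionaries}
The one-particle space contains each scalar principal-series representation twice, at $\Delta$ and at $2-\Delta$.
A primary that is linear in the oscillators is therefore a combination of a Mellin mode and a shadow mode \cite{PS}.
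After smearing, it is specified by a pair $(h,g)$ of rotation-invariant admissible profiles:
\begin{align}
\cO^-_{(h,g)}(\kappa)=\int d^2t\,h(t)\,a_{\rm out}(t\kappa)+\int d^4\xi\,g(\br{\kappa\xi})\,a_{\rm out}(\xi).
\end{align}
We define $\cO^+_{(h,g)}$ in the same way with $a^\dagger_{\rm in}$.
By a \emph{dictionary} we mean a choice of nonzero linear spaces $\mathcal V^-$ and $\mathcal V^+$ of such pairs, for outgoing and incoming operators respectively.
Correlators are defined as distributions in the spinors, by inserting $e^{-\epsilon H}$ and taking $\epsilon\to0$.
By \eqref{main}, this agrees with \eqref{F} in the rectified case.

The two-point function alone does not select a dictionary.
The Fourier transformation
\begin{align}
(\mathcal F\psi)(\xi)=\pi^{-2}\int d^4\xi'\,e^{2i\,\mathrm{Re}\br{\xi'\xi}}\,\psi(\xi')
\end{align}
is a unitary involution that commutes with the Lorentz group.
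It exchanges Mellin legs with shadow legs obeying $\int g=0$, as in \cite{BGS}.
Acting with $e^{i\vartheta\mathcal F}$ on both the incoming and the outgoing wave functions gives a family of mixed dictionaries with identical two-point functions.
The four-point function removes this freedom.

\begin{theorem}\label{thm2}
The following two conditions hold together if and only if one of $\mathcal V^\pm$ contains only Mellin legs and the other contains only shadow legs.
\begin{enumerate}
\item[(i)] All two-point functions are locally integrable functions.
\item[(ii)] For every unitary Poincar\'e-invariant S-matrix, the $2\to2$ correlators of $S-1$ are locally integrable functions at separated points.
\end{enumerate}
\end{theorem}

Sufficiency follows from Theorem~\ref{thm1}(a).
We prove necessity in two steps.

\paragraph{Mellin components cannot occur on both sides.}
Suppose that $(h^\pm,g^\pm)\in\mathcal V^\pm$ with $h^+\ne0$ and $h^-\neq0$.
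We use the first pair for both incoming legs and the second for both outgoing legs.
Take $S=1+(e^{2i\delta(s)}-1)\Pi$, with a real phase shift $\delta\in C_c^\infty(0,\infty)$.
The correlator of $S-1$ is a sum of sixteen terms of the form
\begin{align}
\text{const}\times\int d^4P\,(e^{2i\delta(s)}-1)\,\mu^-(P)\,\mu^+(P).
\label{test}
\end{align}
Here $\mu^\pm(P)$ is the integral of a two-particle wave function over phase space at total momentum $P$.

For two Mellin legs, $\mu$ is a finite measure.
For two shadow legs, it is a bounded continuous function.
For one leg of each type, the mass-shell condition fixes the Mellin frequency to $\omega=s/(-2P\cdot q)$, and $\mu\propto\omega\,h\,g/s$.
This is again bounded and continuous on the support of $\delta$.
Thus every term in which exactly one side consists of two Mellin legs is bounded.

If both sides contain a shadow leg, we must check convergence at large $E=P^0$.
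Each constituent satisfies $-P\cdot p_j=s/2$.
Since $s$ is bounded, the harder particle on each side has energy at least $E/2$ and lies within an angle $O(1/E)$ of $\vec P$.
At most one of four separated points is close to that direction, so on one side neither point is close to it.
On that side, the argument of the harder particle's profile has modulus at least a constant times $E^{1/2}$.
The corresponding $\mu$ therefore decays faster than any power of $E$, locally uniformly in the points.
We conclude that all fifteen terms containing a shadow leg are locally bounded.

The remaining term is proportional to
\begin{align}
\int\prod_{j=1}^4d^2t_j\,h_j(t_j)\,(e^{2i\delta(s)}-1)\,\delta^{(4)}(p_1+p_2-p_3-p_4),
\label{allM}
\end{align}
where $p_j$ is the momentum of $t_j\kappa_j$.
It is supported where the four null directions are linearly dependent, which is a set of measure zero.
By (ii), it must vanish.

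To see that it need not vanish, choose a physical configuration $\xi^0_j$ with four distinct directions, and numbers $t_j^0$ with $h_j(t_j^0)\ne0$.
Integrate \eqref{allM} against a non-negative bump function near $\kappa_j=\xi_j^0/t_j^0$.
Take $\delta$ to be a small non-negative bump near the corresponding value of $s$.
Momentum conservation fixes the four frequencies up to a common scale, and $s$ fixes that scale.
All $|t_j|$ are therefore close to $|t_j^0|$ on the support of the integrand.
Its phase is nearly constant, so the integral is nonzero.
This contradicts (ii).

\paragraph{Shadow components cannot occur on both sides.}
By the first step, one of the two spaces, say $\mathcal V^+$, contains only shadow legs.
Choose $(0,g^+)\in\mathcal V^+$ with $g^+\ne0$, and suppose that $(h^-,g^-)\in\mathcal V^-$ with $g^-\ne0$.
The contribution of $h^-$ to the two-point function is the smooth function \eqref{2pt}.
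The other contribution is
\begin{align}
D(\kappa,\eta)=\lim_{\epsilon\to0}\int d^4\xi\,e^{-\epsilon|\xi|^2}g^-(\br{\kappa\xi})\,g^+(\br{\eta\xi}).
\end{align}
At separated points we can use the two brackets as integration variables, which gives
\begin{align}
D=\frac{\int g^-\int g^+}{|\br{\kappa\eta}|^2}.
\end{align}
This is locally integrable only if it vanishes.
Condition (i) thus requires both $\int g^-\int g^+=0$ and $D=0$ as a distribution.

Write $g^\pm(u)=\int d^2t\,\hat g^\pm(t)e^{2i\,\mathrm{Re}(tu)}$.
At least one of $\hat g^\pm$ vanishes at the origin, and by rotation invariance it is $O(|t|^2)$ there.
For $\kappa=c\kappa(z_1)$ and $\eta=c'\kappa(z_2)$, the $\xi$ integral gives\footnote{After smearing in $\kappa$ and $\eta$, the second expression pairs two integrable functions on $\CC^2$, one of which is bounded because $\hat g=O(|t|^2)$. The cutoff replaces $\delta^{(4)}$ by a Gaussian approximate identity, so it can be removed.}
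\begin{align}
D=\pi^4\!\int\! d^2t\,d^2t'\,\hat g^-(t)\hat g^+(t')\,\delta^{(4)}(t\kappa+t'\eta)
=\frac{\pi^4\delta^{(2)}(z_{12})}{|cc'|^2}\int\frac{d^2t}{|t|^2}\,\hat g^-(t)\,\hat g^+(ct/c').
\end{align}
The last integral is a continuous function of $|c/c'|$.
Its Mellin transform is proportional to the product of the Mellin transforms of $\hat g^+$ and $\hat g^-$, at opposite arguments.
These are holomorphic in a common strip, and neither vanishes identically.
Hence $D\ne0$, a contradiction.
This completes the proof of Theorem~\ref{thm2}.

\subsection{Four-point function at fixed dimensions}
We finally show that the smearing in Theorem~\ref{thm1} is necessary.
Let $S-1$ have the kernel $\delta^{(4)}(p_1+p_2-p_3-p_4)\mathcal A(s,\theta)$, with particles $1,2$ incoming.
Take $\Delta_j=1+i\lambda_j$ with $\lambda_1\lambda_2(\lambda_1+\lambda_2)\ne0$, and define
\begin{align}
\Sigma=\Delta_1+\Delta_2,\qquad a=\Sigma+\Delta_4-\Delta_3,\qquad r=\tan^2\frac\theta2,\\
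\mathcal M(r)=\int_0^\infty\frac{ds}{s}\Big(\frac s4\Big)^{(\Delta_3+\Delta_4-\Sigma)/2}\mathcal A(s,\theta).
\end{align}
We assume that this integral converges absolutely and that $\mathcal M$ is bounded and continuous.

Place the points at $(z_1,z_2,z_3,z_4)=(1,-\zeta,0,\infty)$, so that the cross ratio is $1+\zeta$.
With $\xi_3=(\sqrt{\omega_3},0)$ and $\xi_4=(0,\sqrt{\omega_4})$, momentum conservation is solved by
\begin{align}
\xi_1=\cos\tfrac\theta2\,\xi_3+e^{i\phi}\sin\tfrac\theta2\,\xi_4,\qquad
\xi_2=-e^{-i\phi}\sin\tfrac\theta2\,\xi_3+\cos\tfrac\theta2\,\xi_4.
\end{align}
In terms of $v=e^{i\phi}\sqrt{r\omega_4/\omega_3}$ and $s=4\omega_3\omega_4$, we have
\begin{gather}
|\br{\eta_1\xi_1}|^2=\frac{\omega_3|v-1|^2}{1+r},\qquad
|\br{\eta_2\xi_2}|^2=\frac{\omega_3|v-r\zeta|^2}{r(1+r)},\\
\frac{d\omega_3\,d\omega_4}{\omega_3\omega_4}\,d\phi\,d\cos\theta=\frac{ds}{s}\frac{d^2v}{|v|^2}\frac{2\,dr}{(1+r)^2}.
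\end{gather}
Up to a constant, the rectified correlator is therefore
\begin{align}
G(\zeta)&=\int_0^\infty dr\,r^{\Delta_2-a/2}(1+r)^{\Sigma-2}\,\mathcal M(r)\,I(r\zeta),\label{G}\\
I(X)&=\int d^2v\,|v|^{a-2}\,|v-1|^{-2\Delta_1}|v-X|^{-2\Delta_2}.
\end{align}
As usual, the shadow integrals are continued from $\mathrm{Re}\,\Delta_{1,2}<1$.

The function $I$ is the Dotsenko--Fateev integral, a sum of two products of hypergeometric functions \cite{DF}.
It is real-analytic for $X\ne0,1$.
For our weights it is $O(|\log|X||)$ at the origin and $O(|X|^{-2}\log|X|)$ at infinity.
Near $X=1$,
\begin{align}
I(X)=\pi\,\frac{\Gamma(1-\Delta_1)\Gamma(1-\Delta_2)\Gamma(\Sigma-1)}{\Gamma(\Delta_1)\Gamma(\Delta_2)\Gamma(2-\Sigma)}\,|1-X|^{2-2\Sigma}+O(|1-X|^{-1}).
\label{DF1}
\end{align}
Thus \eqref{G} converges when $\zeta$ is off the non-negative real axis.

Now let $\zeta=x+iy$ with $x>0$ and $y\to0$.
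The region $|rx-1|>1/2$ gives a bounded contribution, and the remainder in \eqref{DF1} contributes $O(|\log|y||)$.
In the leading term we substitute $r=1/x+\tau|y|/x^2$, so that $|1-r\zeta|^2=(y/x)^2(\tau^2+r^2x^2)$.
We then use dominated convergence and
\begin{align}
\int_{-\infty}^\infty d\tau\,(1+\tau^2)^{1-\Sigma}=\sqrt\pi\,\frac{\Gamma(\Sigma-\frac32)}{\Gamma(\Sigma-1)}.
\end{align}
The result is
\begin{align}
\lim_{y\to0}|y|^{2\Sigma-3}G(x+iy)
={}&\pi^{3/2}\,\frac{\Gamma(1-\Delta_1)\Gamma(1-\Delta_2)\Gamma(\Sigma-\frac32)}{\Gamma(\Delta_1)\Gamma(\Delta_2)\Gamma(2-\Sigma)}\nonumber\\
&\times x^{\Delta_1+a/2-2}(1+x)^{\Sigma-2}\,\mathcal M(1/x).
\label{sing}
\end{align}
Since $\mathrm{Re}\,\Sigma=2$, the correlator grows as $1/|y|$ wherever $\mathcal M(1/x)\ne0$.
It is not locally integrable there, although the four points are separated.
The exponent agrees with two applications of the shift found for a single shadow in \cite{Li}.

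Eq.~\eqref{sing} also illustrates why smearing helps.
In the Mellin basis, the singularity $\delta(y)$ does not depend on the dimensions and survives any smearing in them.
In the rectified dictionary its exponent is $3-2\Sigma$, so integration over $\Sigma$ suppresses it.

\section{Summary}\label{Sec4}
We have shown that the rectified dictionary turns every unitary Poincar\'e-invariant massless S-matrix into correlators that are functions on the celestial sphere, once the operators are smeared in $\Delta$.
With at most three Mellin legs they are smooth at separated points, and real-analytic for Gaussian wave packets.
These correlators still determine the S-matrix.
For a scalar, the absence of delta functions at two and four points singles out this dictionary up to time reversal.

Our results assume an S-matrix on Fock space, so they do not apply directly to four-dimensional theories with infrared divergences.
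When both the initial and the final state contain four or more particles, we have established only local square integrability in the Mellin points.
It remains open whether bulk causality improves this to smoothness.

\end{document}
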